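\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\zt{\zeta}
\def\ls{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\LG{\mathcal{L}_X}
\def\col{\mathscr{L}}
\def\tor{\mathscr{T}}
\def\hol{\operatorname{hol}}

\begin{document}
\title[Twisted cyclic group actions on Fukaya categories]{Twisted cyclic group actions on Fukaya categories: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

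\begin{abstract}
Chow and Leung showed that if $n$ divides the first Chern class of a closed symplectic manifold $X$, then $\ZZ_{2n}$ acts on the Fukaya category of $X$ by functors which rescale the $A_\infty$ products. We find the exact hypothesis and prove the converse. Over the Novikov ring, such a twisted $\ZZ_N$-action exists for every finite collection of Lagrangians if and only if $N$ divides $2c_1(X)$. More generally, we determine all possible rescaling factors and orders, by recovering a local system on the Lagrangian Grassmannian bundle from an arbitrary twisted equivalence.
\end{abstract}
\maketitle

\section{Introduction}
Fix a closed connected symplectic manifold $(X,\omega)$ of dimension $2m>0$. By a \textit{collection} we mean a finite set $\col$ of cleanly intersecting Lagrangians. Its Fukaya category $Fuk(X,\col)$ is a curved $A_\infty$ category over the Novikov ring $\Lambda_0$, whose objects are the members of $\col$ equipped with $\CC^\times$-local systems. This is the setting of Chow and Leung \cite{CL}. The properties of the category that we use are listed in Appendix \ref{app}.

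For an $A_\infty$ category $\cB$ and $\zt\in\CC^\times$, write $\cB_{(\zt)}$ for the result of replacing each product $m_k$ by $\zt^{k-2}m_k$. Following \cite{CL}, we call an $A_\infty$ functor $\cA\to\cB_{(\zt)}$ a \textit{$\zt$-twisted functor} from $\cA$ to $\cB$, and we call $\zt$ its \textit{twist}. The main theorem of \cite{CL} says that if $c_1(X)$ is divisible by $n$, then for every $\col$ the category $Fuk(X,\col)$ has an $e^{2\pi i/2n}$-twisted endofunctor whose $(2n)$-th power is homotopic to the identity. This leaves two questions:
\begin{enumerate}
\item which twists occur; and
\item which orders can a functor with a given twist have?
\end{enumerate}
We answer both, for every $X$. Define the integer $r\geqslant 0$ by
\[ \{\langle c_1(X),A\rangle \mid A\in H_2(X;\ZZ)\}=r\ZZ. \]

\begin{Th}\label{main}\leavevmode
\begin{enumerate}
\item Let $\zt\in\CC^\times$. Then $Fuk(X,\col)$ has a $\zt$-twisted autoequivalence for every $\col$ if and only if $\zt^{2r}=1$.
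\item Let $\zt=e^{2\pi i j/N}$, with $j\in\ZZ$ and $N\geqslant1$. Then $Fuk(X,\col)$ has, for every $\col$, a $\zt$-twisted endofunctor whose $N$-th power is homotopic to the identity if and only if $2j\,c_1(X)$ is divisible by $N$ in $H^2(X;\ZZ)$.
\end{enumerate}
In both cases, if the condition fails then every collection is contained in one for which no such functor exists.
\end{Th}

The theorem of Chow and Leung follows from the ``if'' part of (2) with $j=1$ and $N=2n$. The main new content is the ``only if'' part. There the functors are arbitrary: they may move the Lagrangians, have higher order terms and be curved.

Theorem \ref{main} is deduced from two statements about a single group. Let $\LG\to X$ be the Lagrangian Grassmannian bundle, let $f\in H_1(\LG;\ZZ)$ be the class of a loop of Maslov index one in a fiber, and put
\[ G_X:=Hom(H_1(\LG;\ZZ),\CC^\times). \]
We view elements of $G_X$ as local systems on $\LG$. The Gauss map of a Lagrangian $L$ is denoted by $\theta_L:L\to\LG$.

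\begin{Th}\label{action}
For every $\col$, the group $G_X$ acts on $Fuk(X,\col)$. An element $\chi$ acts by a $\chi(f)$-twisted automorphism $\Phi^\chi$ with $\Phi^\chi(L,\ls)=(L,\ls\otimes\theta_L^*\chi)$.
\end{Th}

\begin{Th}\label{classify}
Every collection $\col$ can be enlarged, by adding embedded tori, to a collection $\col^+$ with the following property. Each twisted autoequivalence $\Phi$ of $Fuk(X,\col^+)$ determines an element $\chi_\Phi\in G_X$ such that
\begin{enumerate}
\item the twist of $\Phi$ is $\chi_\Phi(f)$;
\item the map $\Phi\mapsto\chi_\Phi$ is multiplicative, homotopy invariant and left inverse to $\chi\mapsto\Phi^\chi$;
\item if $L\in\col$ is embedded and no other member of $\col$ has the same image, then $\Phi(L,\ls)\cong(L,\ls\otimes\theta_L^*\chi_\Phi)$ for all $\ls$.
\end{enumerate}
\end{Th}

Here are three examples of Theorem \ref{main}. For a surface of genus $g\geqslant2$ the twists are exactly the $(4g-4)$-th roots of unity, although $c_1$ vanishes on spheres. For an Enriques surface the hypothesis of \cite{CL} holds only for odd $n$, but $2c_1=0$, so there is a twisted $\ZZ_N$-action for every $N$. Finally, let $Y$ be the quotient of the Fermat quintic threefold by $\ZZ_5$ acting with weights $(0,1,2,3,4)$, so that $c_1(Y)=0$ and $H^2(Y;\ZZ)=\ZZ\oplus\ZZ_5$. Let $X=\mathbb{P}(\tau\oplus\mathcal{O}^{\oplus4})$, where $\tau$ is a line bundle on $Y$ with $c_1(\tau)=t$ of order $5$. Then $c_1(X)=5H+t$, with $H$ the relative hyperplane class, and the hypothesis of \cite{CL} holds only for $n=1$. The twist $e^{2\pi i/10}$ nevertheless occurs, and the smallest order with which it occurs for all $\col$ is $50$.

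The collection $\col^+$ is built to have no geometric symmetries, so it is natural to ask what happens when all Lagrangians are admitted at once. They form a pre-category, whose \textit{twisted symmetries} are defined in Section \ref{all}.

\begin{Th}\label{big}
If the Fukaya pre-category of all Lagrangians of $X$ has a $\zt$-twisted symmetry, then $\zt^{2r}$ is real. Suppose moreover that the background class is zero, $r$ is even and $m\geqslant3$. Then $\zt^{2r}>0$, and so a root of unity $\zt$ is the twist of a symmetry if and only if $\zt^{2r}=1$.
\end{Th}

\begin{Rem}
Theorem \ref{action} is the construction of \cite{CL}, with Seidel's Maslov cover \cite{Se1} replaced by an arbitrary local system on $\LG$. It is close to known ideas. Sheridan \cite{Sh1} graded Fukaya categories by $H_1(\LG;\ZZ)$, Auroux and Smith \cite{AS} used the action of $H^1(X;\CC^\times)\subset G_X$, and the Euler grading in \cite{Hu} is an infinitesimal relative.

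We know of no earlier converse for general $X$. The closest result is the theorem of Auroux, Kontsevich and Seidel \cite{Au,Sh2} that the curvature of a monotone Lagrangian with non-zero Floer cohomology is an eigenvalue of quantum multiplication by $c_1(X)$. This restricts $\zt$ when such Lagrangians exist with non-zero curvature and the eigenvalues are known, as for $\CC P^m$. We use neither. We work below the energy at which bubbling occurs, a device which goes back to Chekanov \cite{Ch}.
\end{Rem}

\begin{Rem}
Our converses concern categories over $\Lambda_0$, as in \cite{CL}. They are detected by small tori, and we make no claim about equivalences which exist only over the Novikov field. Also, Theorem \ref{big} is less complete than Theorem \ref{main}. It does not control $|\zt|$, and outside the stated case it leaves the sign of $\zt^{2r}$ open.
\end{Rem}

Section \ref{sec:action} contains the proof of Theorem \ref{action}. Theorems \ref{classify} and \ref{main} are proved in Section \ref{recover}, and Theorem \ref{big} in Section \ref{all}.

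\section{Action on \texorpdfstring{$Fuk(X)$}{Fuk(X)}}\label{sec:action}
We first record which values $\chi(f)$ can take; compare \cite[Lemma 2.2]{Se1}.

\begin{Lemma}\label{gysin}
We have $H_1(\LG;\ZZ)/\ZZ f\cong H_1(X;\ZZ)$. There is a $\chi\in G_X$ with $\chi(f)=\zt$ if and only if $\zt^{2r}=1$. There is a $\chi\in G_X$ with $\chi(f)=e^{2\pi ij/N}$ and $\chi^N=1$ if and only if $N$ divides $2j\,c_1(X)$.
\end{Lemma}
\begin{proof}
The square of the determinant maps $\LG$ onto the circle bundle of $(\bigwedge^m_\CC TX)^{\otimes2}$, with simply connected fiber $SU(m)/SO(m)$. It is therefore an isomorphism on $H_1$, and it takes $f$ to the class of the circle. This proves the first claim. For any abelian group $A$, the Gysin sequence now gives an exact sequence
\[ H^1(\LG;A)\xrightarrow{\ \chi\mapsto\chi(f)\ }A\xrightarrow{\ \pm2c_1(X)\ }H^2(X;A). \]
For the second claim take $A=\CC^\times$, so that $H^2(X;A)=Hom(H_2(X;\ZZ),\CC^\times)$. For the third take $A=\ZZ_N$, and recall that an integral class vanishes modulo $N$ exactly when it is divisible by $N$.
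\end{proof}

\subsection{Object level}
Identify each fiber of each local system with $\CC$. A local system is then a multiplicative function on homotopy classes of paths, and the tensor product is the product of functions. Choose a path from a base point to every point of $\LG$. These paths extend each $\chi\in G_X$ from loops to all paths, multiplicatively in $\chi$.

\begin{Def}
Put $\Phi^\chi(L,\ls):=(L,\ls\otimes\theta_L^*\chi)$.
\end{Def}

\subsection{Morphism level}\label{short}
Let $C$ be a component of $L_0\times_XL_1$. On the symplectic bundle $TC^{\perp\omega}/TC$ choose a compatible complex structure $J_C$ taking $TL_0/TC$ to $TL_1/TC$. Rotation by $e^{-\pi tJ_C/2}$, $0\leqslant t\leqslant1$, gives the \textit{short path} from $\theta_{L_0}|_C$ to $\theta_{L_1}|_C$, which is unique up to homotopy. Parallel transport of $\chi$ along it is a flat section $s_C$ of $Hom(\theta_{L_0}^*\chi,\theta_{L_1}^*\chi)$ over $C$. The short path from $L_0$ to $L_1$ followed by the one from $L_1$ to $L_0$ rotates $m-\dim C$ directions through $-\pi$. This loop therefore has class $(\dim C-m)f$.

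\begin{Def}
Let $\zt=\chi(f)$. For a morphism $u$ which is a $d$-form on $C$, put
\[ \Phi^\chi_1(u):=\zt^{-d}\,u\otimes s_C, \]
and put $\Phi^\chi_k:=0$ for $k\neq1$.
\end{Def}

\subsection{Proof of Theorem \ref{action}}
The formulas are multiplicative in $\chi$, so it remains to check that
\begin{equation}\label{twisted}
\zt^{k-2}\,m_{k,\beta}(\Phi_1^\chi u_1,\ldots,\Phi_1^\chi u_k)=\Phi_1^\chi\, m_{k,\beta}(u_1,\ldots,u_k)
\end{equation}
for every class $\beta$ of polygons. The computation is that of \cite[Section 2.3]{CL}. Let $u_i$ be a $d_i$-form on the $i$-th input component, and let $C_0$ be the output component.

Given a polygon in the class $\beta$, let $\eta$ be the path in $\LG$ made of the Gauss lifts of its boundary arcs and the short paths at the inputs. Closed up by the short path from $L_k$ to $L_0$, it becomes a loop which the polygon contracts into a fiber, and so has class $\mu(\beta)f$. Hence parallel transport of $\chi$ along $\eta$ equals $\zt^{\mu(\beta)-(\dim C_0-m)}s_{C_0}$. By (F2), the left side of \eqref{twisted} is $\zt^{-d_0}\,m_{k,\beta}(u_1,\ldots,u_k)\otimes s_{C_0}$, where
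\[ d_0=(\dim C_0-m)+2-k-\mu(\beta)+\textstyle\sum_{i=1}^k d_i. \]
By (F2) again, $d_0$ is the degree of the form $m_{k,\beta}(u_1,\ldots,u_k)$. This proves \eqref{twisted}.\qed

\section{Recovering the local system}\label{recover}
We first treat functors which change only the local systems. Section \ref{proofs} reduces the general case to this one.

\begin{Prop}\label{key}
Let $\col$ be a collection and $\Gamma$ a finite set of loops, each lying on a member of $\col$ and avoiding its self-intersections. There is a finite set $\tor$ of embedded Lagrangian tori, transverse to each other and to the members of $\col$, such that the following holds for all choices of orientations and relative spin structures.

Let $\cA\subset Fuk(X,\col\cup\tor)$ be a full subcategory with at least one object on each member of $\tor$. Let
\[ \Phi:\cA\to Fuk(X,\col\cup\tor)_{(\zt)} \]
be a fully faithful functor of the form $(L,\ls)\mapsto(L,\ls')$ on objects. Then there is a $\chi\in G_X$ such that $\chi(f)=\zt$ and
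\begin{equation}\label{holonomy}
\hol_\gamma(\ls')=\chi(\theta_L\circ\gamma)\,\hol_\gamma(\ls)
\end{equation}
for every object $(L,\ls)$ of $\cA$ and every $\gamma\in\Gamma$ lying on $L$.
\end{Prop}

The plan is as follows. We take a net of small pointed tori whose tangent planes at the marked points are nearly dense in $\LG$. Each gives a line, the fiber of $Hom(\ls,\ls')$ at its marked point. Three tori whose planes are close to $z$, $e^{2\pi J/3}z$ and $e^{4\pi J/3}z$ bound a unique small triangle. Since $\Phi$ respects these triangles, the lines glue to a local system $\chi$ on $\LG$. The curvature of one further torus then determines $\chi(f)^2$.

\subsection{A small torus}
Take a Darboux chart disjoint from the members of $\col$, in which $J$ is standard at the origin. For $\epsilon>0$ put
\[ Q:=\{|z_1|=\epsilon,\ |z_2|=\cdots=|z_m|=2\epsilon\},\qquad a:=\pi\epsilon^2. \]
Let $\gamma_Q$ be the first circle factor, so that $[\theta_Q\circ\gamma_Q]=2f$. The torus $Q$, with $\epsilon$ as in the next lemma, is the first member of $\tor$.

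\begin{Lemma}\label{curv}
If $\epsilon$ is small, then any fully faithful $\zt$-twisted functor $\Phi$ with $\Phi(Q,\ls)=(Q,\ls')$ satisfies $\hol_{\gamma_Q}(\ls')=\zt^2\hol_{\gamma_Q}(\ls)$.
\end{Lemma}
\begin{proof}
By the monotonicity lemma \cite{Si}, a stable disk of area at most $a$ with boundary on $Q$ stays within distance $O(\epsilon)$ of the origin. Its area is then a multiple of $a$. So if it is not constant, it has area $a$ and no bubbles. After dilation by $1/\epsilon$, the structure $J$ converges on compact sets to the standard one. For the standard structure the disks of area $a$ are those parallel to the $z_1$-axis. They are regular, and evaluation at one boundary marked point is a diffeomorphism onto $Q$ \cite{CO}. By Gromov compactness and the implicit function theorem, for small $\epsilon$ the $J$-holomorphic disks of area $a$ lie in the same class and have the same two properties. By (F3) and (F4),
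\[ m_0(Q,\ls)=\pm T^a\hol_{\gamma_Q}(\ls)\cdot1+(\text{higher powers of }T), \]
with a sign independent of $\ls$.

The functor equation with no inputs reads
\[ \Phi_1(m_0(Q,\ls))=\zt^{-2}m_0(Q,\ls')+\sum_{k\geqslant1}\zt^{k-2}m_k(\Phi_0,\ldots,\Phi_0). \]
We compare the $0$-form parts of the coefficients of $T^a$. Since $\Phi_0$ is a sum of forms of odd degree, the constant class contributes to the last sum only forms of degree at least $k+(2-k)=2$. Since $\Phi_0\equiv0 \bmod\Lambda_+$, the other classes contribute only powers of $T$ higher than $T^a$. Finally, $\Phi_1$ induces a ring isomorphism on cohomology modulo $\Lambda_+$, so the $0$-form part of $\Phi_1(1)$ is $1$ modulo $\Lambda_+$. We obtain $\hol_{\gamma_Q}(\ls)=\zt^{-2}\hol_{\gamma_Q}(\ls')$.
\end{proof}

\subsection{Small triangles}
Let $P$ be the unitary frame bundle of $X$. Choose a smooth family of Darboux charts $\psi_p$, $p\in P$, defined on a fixed ball in $\CC^m$, with $d\psi_p(0)=p$. Fix an embedded Lagrangian torus $K$ in this ball which passes through $0$ and is tangent to $\RR^m$ there. Take it so small that $p\mapsto\psi_p(v)$ is a submersion $P\to X$ for every $v\in K$, and put $K_p:=\psi_p(K)$. By Sard's theorem, $K_p$ is transverse to any given Lagrangian for almost every $p$.

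\begin{Def}
A \textit{sheet} is a pointed Lagrangian $(L,y)$ of one of two kinds: either $(K_p,\psi_p(0))$ for some $p\in P$, or $y$ is a point on a loop of $\Gamma\cup\{\gamma_Q\}$ and $L$ is the Lagrangian carrying that loop. Fix a metric on $\LG$ and a number $h>0$. The sheet has \textit{color} $j\in\{0,1,2\}$ at $z\in\LG$ if
\[ \operatorname{dist}\big(\theta_L(y),\,e^{2\pi jJ/3}z\big)<h. \]
\end{Def}

The sheets form a compact family. This allows us to choose the following constants before choosing the net.

\begin{Lemma}\label{triangle}
There are $\delta,E,h>0$ with the following property. Let $(L_j,y_j)$ be a sheet of color $j$ at $z$, for $j=0,1,2$, and let $B\subset X$ be the ball of radius $\delta$ about the base point of $z$.
\begin{enumerate}
\item[(a)] Each $L_j$ meets $B$ in an embedded disk $D_j$. For $i<j$, the disks $D_i$ and $D_j$ meet transversely in a single point $x_{ij}$. All the points $y_j$ and $x_{ij}$ are within $\delta/10$ of the center.
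\item[(b)] No $L_j$ bounds a non-constant stable disk of area less than $E$ with at most one corner.
\item[(c)] A holomorphic polygon of area less than $E$, with boundary on $L_0\cup L_1\cup L_2$ and a corner at some $x_{ij}$, lies in $B$. It is constant if its boundary lies on only two of the $L_j$.
\item[(d)] The holomorphic polygons in $B$ whose boundary runs once through $D_0,D_1,D_2$, in this order and with any number of extra marked points, all have the same area $s<E$. Exactly one of them has no extra marked points, and it is regular and rigid.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $\delta$ small and $h$ much smaller than $\delta$. By compactness of the family of sheets, after dilation by $1/\delta$ the three Lagrangians are uniformly $C^1$-close in $B$ to the planes $e^{2\pi ij/3}\RR^m$. This gives (a), and shows that outside the ball of radius $\delta/3$ the disks $D_j$ are at least $\delta/5$ apart. Gromov compactness gives (b) for small $E$.

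Suppose a polygon has a corner at $x_{ij}$ and leaves $B$. It then passes through a point at distance $\delta/2$ from the center. The ball of radius $\delta/20$ about this point meets at most one $L_j$. By the monotonicity lemma, in its interior and boundary forms \cite[Propositions 4.3.1 and 4.7.2]{Si}, the area of the polygon is at least $c\delta^2$, with $c>0$ independent of $h$ and of the sheets. Take $E<c\delta^2$. As $B$ and the $D_j$ are contractible, Stokes' theorem shows that the area of a polygon in $B$ depends only on its sequence of corners, and is zero if only two of the disks occur. This proves (c). It also shows that $s$ is well defined, and that $s\to0$ uniformly as $h\to0$.

Consider the limiting case $\theta_{L_j}(y_j)=e^{2\pi jJ/3}z$. Then $s=0$ and the only triangle is the constant one. Its linearized operator is the standard $\bar\partial$-operator on a disk with three boundary punctures, with boundary conditions $e^{2\pi ij/3}\RR^m$. This operator is injective, since an element of its kernel has zero energy by Stokes' theorem. It is the sum of $m$ copies of the linearized operator of an equilateral triangle in $\CC$, whose sides in counterclockwise order have directions $e^{2\pi ij/3}$. So it has index zero \cite[Section 13]{Se2}, and the constant triangle is regular and rigid.

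If (d) failed for a sequence $h\to0$, a subsequence of the triples of sheets would converge to such a limiting case. All triangles in $B$ would converge to the constant one, because their areas tend to zero. The implicit function theorem then gives existence, uniqueness and regularity far out in the subsequence, a contradiction. There are no nodal triangles in $B$, since the extra components would have area zero.
\end{proof}

\subsection{The set \texorpdfstring{$\tor$}{T}}
Choose finitely many tori $K_p$, transverse to each other, to $Q$ and to the members of $\col$, such that the open $h$-balls about the points $p(\RR^m)$ cover $\LG$. Call their sheets \textit{net sheets}. At every $z\in\LG$ there are net sheets of all three colors.

A triple of sheets as in Lemma \ref{triangle} is \textit{admissible} if its sheets of colors $1$ and $2$ are net sheets, and its sheet of color $0$ is a net sheet or a sheet of the second kind. The three Lagrangians of such a triple are distinct by (a), and hence pairwise transverse.

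Only finitely many triples $(L_0,L_2,x_{02})$ arise from admissible triples. For each of them add one more torus $S$. We require that $S$ pass through $x_{02}$, that its tangent plane there be close to $e^{2\pi J/3}z$ for one of the corresponding points $z$, and that $S$ be so small that it contains no other point of $L_0\cap L_2$. A generic choice of the tangent plane, followed by a Hamiltonian perturbation away from $x_{02}$, makes $S$ transverse to everything chosen before. The constant triangle at $x_{02}$ with boundary on $(L_0,S,L_2)$ is regular and rigid, since its boundary conditions are close to those of the limiting case above.

Let $\tor$ consist of $Q$, the chosen tori $K_p$ and the tori $S$. They lie in Darboux charts, so they are relatively spin for any background class.

\subsection{Proof of Proposition \ref{key}}
Fix one object of $\cA$ on each member of $\tor$. When a member of $\col$ occurs below, it may carry any object of $\cA$. For each object write $\ls'=\ls\otimes\cN$, and for a sheet $\alpha=(L,y)$ let $N_\alpha$ be the line $\cN_y$.

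Let $(\alpha_0,\alpha_1,\alpha_2)$ be admissible, with objects $\LL_0,\LL_1,\LL_2$. Identify the fibers of $\cN$ over $D_j$ with $N_{\alpha_j}$ by parallel transport. For $i<j$, the point $x_{ij}$ contributes a complex line $V_{ij}$ to $Hom(\LL_i,\LL_j)$, and the line
\[ V'_{ij}=V_{ij}\otimes Hom(N_{\alpha_i},N_{\alpha_j}) \]
to $Hom(\Phi\LL_i,\Phi\LL_j)$. Let $\overline\Phi_1$ be the reduction of $\Phi_1$ modulo $\Lambda_+$. Its matrix entry from $V_{ij}$ to $V'_{ij}$ is thus a linear map
\[ \lambda_{\alpha_i\alpha_j}:N_{\alpha_i}\to N_{\alpha_j}. \]
By Lemma \ref{triangle}(a), this map does not depend on $z$ or on the third sheet.

\begin{Lemma}\label{nonzero}
$\lambda_{\alpha_0\alpha_2}\neq0$.
\end{Lemma}
\begin{proof}
Work modulo $\Lambda_+$, and let $\mathbb{S}$ be the object on the torus $S$ attached to $(L_0,L_2,x_{02})$. Between transverse Lagrangians $m_1$ vanishes. So on these morphism spaces $\overline\Phi_1$ is bijective and commutes with $m_2$. The only triangle of area zero on $(L_0,S,L_2)$ is the constant one at $x_{02}$, which is regular. By (F3) and (F4), the image of
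\[ m_2:Hom(\LL_0,\mathbb{S})\otimes Hom(\mathbb{S},\LL_2)\to Hom(\LL_0,\LL_2) \]
is $V_{02}$. For the objects $\Phi\LL_0,\Phi\mathbb{S},\Phi\LL_2$ it is $V'_{02}$. Hence $\overline\Phi_1(V_{02})=V'_{02}$.
\end{proof}

\begin{Lemma}\label{cocycle}
$\lambda_{\alpha_0\alpha_2}=\lambda_{\alpha_1\alpha_2}\circ\lambda_{\alpha_0\alpha_1}$. In particular, all three maps are invertible.
\end{Lemma}
\begin{proof}
Let $u\in V_{01}$ and $v\in V_{12}$. By (F3) and Lemma \ref{triangle}(b),(c), the curvatures of the $\LL_j$ and the elements $m_1(u)$, $m_1(v)$ vanish modulo $T^E$. The functor equation with inputs $u,v$ therefore reduces to
\begin{equation}\label{two}
\Phi_1(m_2(u,v))\equiv m_2'(\Phi_1u,\Phi_1v)+m_1'(\Phi_2(u,v))\mod T^E.
\end{equation}
Here $m'_1$ and $m_2'$ are the products of the target with $\Phi_0$ inserted in all possible ways. We project \eqref{two} to $V_{02}'$ and take the coefficient of $T^s$. Let $\Delta:V_{01}\otimes V_{12}\to V_{02}$ and $\Delta':V'_{01}\otimes V'_{12}\to V'_{02}$ be the contributions of the triangle in Lemma \ref{triangle}(d). By (F4), $\Delta$ is an isomorphism. The sides of the triangle lie in the disks $D_j$, so by (F2), $\Delta'$ is the tensor product of $\Delta$ with composition of linear maps.

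By (c) and (d) we have $m_2(u,v)\equiv T^s\Delta(u,v)$. So the left side of \eqref{two} gives $\Delta(u,v)\otimes\lambda_{\alpha_0\alpha_2}$.

In the $m_1'$ term, a polygon of area less than $E$ with output $x_{02}$ is constant, by (c). It can only contribute a map from $V_{02}'$ to itself. As $m_1'$ is odd, this term gives zero.

In the $m_2'$ term, a polygon of area less than $E$ with output $x_{02}$ lies in $B$, has its other corners at $x_{01}$ and $x_{12}$, and has area $s$. Any insertion of $\Phi_0$, and any term of $\Phi_1$ of positive order, raises the power of $T$ above $T^s$. Since $m_2$ is not rescaled in the target, this term gives
\[ \Delta'(u\otimes\lambda_{\alpha_0\alpha_1},v\otimes\lambda_{\alpha_1\alpha_2})=\Delta(u,v)\otimes(\lambda_{\alpha_1\alpha_2}\circ\lambda_{\alpha_0\alpha_1}). \]
The identity follows, and invertibility then follows from Lemma \ref{nonzero}.
\end{proof}

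We now glue. Let $\alpha,\alpha'$ have color $0$ at $z$, each being a net sheet or a sheet of the second kind. Let $\kappa$ and $\nu$ be net sheets of colors $1$ and $2$ at $z$. By Lemma \ref{cocycle},
\[ g_{\alpha'\alpha}(z):=\lambda_{\alpha'\kappa}^{-1}\circ\lambda_{\alpha\kappa}=\lambda_{\alpha'\nu}^{-1}\circ\lambda_{\alpha\nu}\ :\ N_\alpha\to N_{\alpha'}. \]
The second expression does not involve $\kappa$, so $g_{\alpha'\alpha}(z)$ is independent of $\kappa$. It is locally constant in $z$, because having a given color is an open condition. Using one $\kappa$ for three sheets, we get $g_{\alpha''\alpha'}\circ g_{\alpha'\alpha}=g_{\alpha''\alpha}$.

For a net sheet $\alpha$, let $U_\alpha\subset\LG$ be the open set of points at which $\alpha$ has color $0$. These sets cover $\LG$. The maps $g_{\alpha'\alpha}$ glue the constant local systems $N_\alpha$ on $U_\alpha$ to a local system $\chi$ on $\LG$, which depends only on the objects fixed on $\tor$.

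Let $\gamma\in\Gamma\cup\{\gamma_Q\}$ lie on $L$, and let $y$ be a point of $\gamma$. The sheet $(L,y)$ has color $0$ at $\theta_L(y)$. So the maps $g_{\alpha,(L,y)}$ define an isomorphism from $\cN_y$ to the fiber of $\chi$ at $\theta_L(y)$. When $y$ moves a little along $\gamma$, we may keep the same $\alpha$ and $\kappa$, and the intersection point defining $\lambda_{(L,y)\kappa}$ does not change. The isomorphism is therefore parallel along $\gamma$. This proves \eqref{holonomy}, including for $\gamma_Q$.

For $\gamma=\gamma_Q$, Lemma \ref{curv} now gives $\chi(f)^2=\zt^2$. If $\chi(f)=-\zt$, multiply $\chi$ by the orientation character of the tautological bundle on $\LG$. This character is $-1$ on $f$ and is trivial on the Gauss lift of any loop in an oriented Lagrangian, so \eqref{holonomy} is unaffected.\qed

\subsection{Proof of Theorems \ref{classify} and \ref{main}}\label{proofs}
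\begin{proof}[Proof of Theorem \ref{classify}]
Choose embedded loops generating $H_1(X;\ZZ)$. A neighbourhood of each is symplectomorphic to a neighbourhood of $S^1\times\{0\}$ in $T^*S^1\times\CC^{m-1}$. It therefore contains an embedded Lagrangian torus $R_i$ carrying a homotopic loop. Add the $R_i$ to $\col$, after perturbing them to be transverse to each other and to its members. By Lemma \ref{gysin},
\begin{equation}\label{determined}
\text{an element $\chi\in G_X$ is determined by $\chi(f)$ and the local systems $\theta_{R_i}^*\chi$.}
\end{equation}
Let $\Gamma$ consist of generators of $H_1$ of all the embedded members, and add the tori $\tor$ of Proposition \ref{key}. Denote the resulting collection by $\col'$. Call a member of $\col'$ \textit{simple} if it is embedded and no other member has the same image. All the added tori are simple.

The total Betti number of a closed manifold with rank one coefficients is bounded by the number of cells in a triangulation. So there is an $M\geqslant2^m$ with $\dim H(\LL_0,\LL_1)\leqslant M$ for all objects of $Fuk(X,\col')$.

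Each simple $L$ has a point lying on no other member (see Appendix \ref{app}). Take a small Darboux chart there in which $L$ is $\RR^m$. In it choose two disjoint tori $Z_L,Z_L'$, each a product of embedded closed curves transverse to $\RR$. Arrange that all these tori are disjoint from each other, that $Z_L$ and $Z_L'$ meet no member of $\col'$ except $L$, and that the numbers $\#(L\cap Z_L)$ and $\#(L\cap Z'_L)$, as $L$ varies, are all different and larger than $M$. Adding these tori to $\col'$ gives $\col^+$.

For objects of $Fuk(X,\col^+)$, the dimension of $H(\LL_0,\LL_1)$ exceeds $M$ only if the underlying pair of Lagrangians is some $\{L,Z_L\}$ or $\{L,Z'_L\}$, and then the dimension determines the pair. A twisted autoequivalence $\Phi$ preserves these dimensions. So if $L$ is simple, the Lagrangian underlying $\Phi(L,\ls)$ belongs to both $\{L,Z_L\}$ and $\{L,Z_L'\}$, and hence equals $L$.

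We may therefore apply Proposition \ref{key} to the restriction of $\Phi$ to all objects on simple members. It gives an element $\chi_\Phi$ which satisfies (1), and satisfies the formula in (3) for every simple $L$. By \eqref{determined}, $\chi_\Phi$ is unique. Uniqueness shows that $\Phi\mapsto\chi_\Phi$ is multiplicative and takes $\Phi^\chi$ to $\chi$.

Finally, let $\Phi$ and $\Psi$ be homotopic $\zt$-twisted autoequivalences. Then $\Phi(R_i,\ls)$ and $\Psi(R_i,\ls)$ are isomorphic in the cohomology category, so $H^\bullet(R_i;\theta_{R_i}^*(\chi_\Psi\chi_\Phi^{-1}))\neq0$. A non-trivial rank one local system on a torus has no cohomology. Hence $\chi_\Phi=\chi_\Psi$ by \eqref{determined}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are sufficient by Lemma \ref{gysin} and Theorem \ref{action}. Conversely, take any $\col$ and let $\Phi$ be a $\zt$-twisted autoequivalence of $Fuk(X,\col^+)$. Then $\chi_\Phi(f)=\zt$, so $\zt^{2r}=1$ by Lemma \ref{gysin}. A functor $\Phi$ as in (2) is an autoequivalence, and $\chi_\Phi^N=\chi_{\Phi^N}=1$. By Lemma \ref{gysin}, $N$ divides $2j\,c_1(X)$.
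\end{proof}

\begin{Rem}
The functor equations were used only up to order $T^a$, and $a$ can be taken arbitrarily small. So for any $\varepsilon>0$, Theorem \ref{main} also holds for the truncated categories over $\Lambda_0/T^\varepsilon\Lambda_0$.
\end{Rem}

\section{Extending the converse to all Lagrangians}\label{all}
In this section a \textit{brane} is an isomorphism class of pairs $(L,\ls)$, where $L$ is any Lagrangian with at worst transverse double points. We fix one relative spin structure on each $L$, since changing it amounts to changing $\ls$ by signs. Morphisms and products are defined for finite sets of branes which intersect cleanly in pairs, so the branes form a pre-category.

\begin{Def}
A \textit{$\zt$-twisted symmetry} is a permutation $\Phi$ of the set of branes such that
\begin{enumerate}
\item two branes intersect cleanly if and only if their images do;
\item for every finite set $\mathscr{S}$ of pairwise cleanly intersecting branes, the bijection $\mathscr{S}\to\Phi(\mathscr{S})$ is the object map of a $\zt$-twisted equivalence between the categories they span, and its inverse is the object map of a $\zt^{-1}$-twisted equivalence.
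\end{enumerate}
\end{Def}

We ask for no compatibility between the equivalences for different $\mathscr{S}$, which only makes Theorem \ref{big} stronger. Each $\Phi^\chi$ is a twisted symmetry. The idea of the proof is that $\Phi$ and its complex conjugate move Lagrangians in the same way, so that Proposition \ref{key} applies to their difference. To determine the sign we need one special Lagrangian.

\begin{Lemma}\label{torsion}
Suppose that $r$ is even and $m\geqslant3$. There are a spin Lagrangian $L$ with at worst transverse double points, and a loop $\gamma$ on $L$ avoiding them, such that $2[\gamma]=0$ in $H_1(L;\ZZ)$ and $[\theta_L\circ\gamma]=-rf$.
\end{Lemma}
\begin{proof}
Choose a closed connected oriented surface $\Sigma$ and a map $u:\Sigma\to X$ with $\langle c_1(X),u_*[\Sigma]\rangle=r$ which is constant on a disk $D$. Replace $D$ by a M\"obius band, obtaining a non-orientable surface $F$ and a map $F\to X$ which is constant on the band. The pullback of $[\omega]$ vanishes, since $H^2(F;\RR)=0$. The pullback of $TX$ is trivial, since its first Chern class in $H^2(F;\ZZ)=\ZZ_2$ is $r\bmod2$.

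Let $L$ be the sphere bundle of $\det TF\oplus\RR^{m-2}$ over $F$. It is a closed connected $m$-manifold, and it contains $F$ as a section. The rank three bundle $TF\oplus\det TF$ has $w_1=w_2=0$ and so is trivial. Hence $TL\oplus\RR$ is trivial. It follows that $L$ is spin, and that $TL\otimes\CC$, being stably trivial of rank $m$, is trivial.

The Gromov--Lees theorem \cite{EM,Le} states that a map $g:L\to X$ with $g^*[\omega]=0$ and $g^*TX\cong TL\otimes\CC$ is homotopic to a Lagrangian immersion. Apply it to $L\to F\to X$, and perturb the resulting immersion $\iota$ to have only transverse double points.

Let $\gamma$ be the core of the M\"obius band. Then $F\subset L$, cut along $\gamma$, is an integral chain $F^\circ$ with boundary $2\gamma$. Since $g$ is constant on $\gamma$, the homotopy from $g$ to $\iota$ sweeps out a disk $D'$ bounded by $\iota\circ\gamma$, and the cycle $\iota(F^\circ)-2D'$ is homologous to $u(\Sigma)$. The Maslov class vanishes on chains in $L$ and equals $2c_1(X)$ on cycles, so $2r=-2\mu(D')$. Thus $[\theta_L\circ\gamma]=\mu(D')f=-rf$. A small homotopy moves $\gamma$ off the double points.
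\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
Two Lagrangians have the same image if and only if they intersect the same Lagrangians cleanly. Indeed, the image determines the immersion up to orientation. Conversely, suppose a point of $L$ does not lie on $L'$. A small torus near this point which shares an open set with $L$ is disjoint from $L'$ and does not meet $L$ cleanly. So a twisted symmetry $\Phi$ permutes the images, and maps the branes with a given image bijectively onto the branes with another. In particular, every Lagrangian $L$, suitably oriented, carries a local system $\ls_L$ such that the local system of $\Phi(L,\ls_L)$ is trivial.

Let $\col$ and $\Gamma$ consist of the Lagrangian and the loop of Lemma \ref{torsion} if the additional hypotheses of the theorem hold, and let them be empty otherwise. Take $\tor$ from Proposition \ref{key}. Let $\cA$ be spanned by the objects $(L,\ls_L)$ for $L\in\col\cup\tor$, and let $\cB$ be spanned by their images. We have a $\zt$-twisted equivalence from $\cA$ to $\cB$ and a $\zt^{-1}$-twisted one from $\cB$ to $\cA$.

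By (F2), complex conjugation identifies $\cB$ antilinearly with itself, and $\cA$ with the category $\overline\cA$ spanned by the objects $(L,\overline{\ls}_L)$. Conjugating the second equivalence gives a $\bar\zt^{-1}$-twisted equivalence from $\cB$ to $\overline\cA$. Its composite with the first is a $(\zt/\bar\zt)$-twisted equivalence sending $(L,\ls_L)$ to $(L,\overline\ls_L)$. Proposition \ref{key} gives $\chi\in G_X$ with $\chi(f)=\zt/\bar\zt$. By Lemma \ref{gysin}, $(\zt/\bar\zt)^{2r}=1$, that is, $\zt^{2r}$ is real.

Under the additional hypotheses, $\hol_\gamma(\ls_L)=\pm1$, because $2[\gamma]=0$. So \eqref{holonomy} gives
\[ 1=\chi(\theta_L\circ\gamma)=(\zt/\bar\zt)^{-r}. \]
Hence $\zt^r$ is real and $\zt^{2r}>0$. For a root of unity this means $\zt^{2r}=1$. Every such $\zt$ occurs, by Lemma \ref{gysin} and Theorem \ref{action}.
\end{proof}

\appendix
\section{\texorpdfstring{$Fuk(X)$}{Fuk(X)}}\label{app}
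As in \cite{CL}, no particular construction of the Fukaya category is fixed, and we list the standard properties that are used. The model to keep in mind is the de Rham construction of \cite[Section 3]{Fu}, with polygons weighted by holonomy; see also \cite{AFOOO}.

Let $\Lambda_0$ be the ring of series $\sum a_iT^{e_i}$ with $a_i\in\CC$ and $0\leqslant e_i\to\infty$, and let $\Lambda_+$ be its maximal ideal. Fix a compatible almost complex structure $J$ and a background class in $H^2(X;\ZZ_2)$. A \textit{Lagrangian} is a Lagrangian immersion of a closed connected oriented manifold, with clean self-intersection and a relative spin structure. Several members of a collection may pass through one point. If $L_0$ and $L_1$ meet cleanly, an $m$-dimensional component of $L_0\times_XL_1$ covers both. So either they have the same image, or their intersection is nowhere dense in each.

The morphism space between objects $\LL_i=(L_i,\ls_i)$ is
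\[ Hom(\LL_0,\LL_1)=\bigoplus_{C\in\pi_0(L_0\times_XL_1)}\Omega^\bullet\big(C;Hom(\ls_0,\ls_1)\otimes o_C\big)\,\widehat\otimes\,\Lambda_0, \]
where $o_C$ is a real orientation system independent of the $\ls_i$. It is $\ZZ_2$-graded by the degree of forms, up to a shift which depends only on $C$ and is zero for the diagonal.

The products are sums $m_k=\sum_\beta T^{\omega(\beta)}m_{k,\beta}$, with exponents in a discrete subset of $[0,\infty)$. Here $\beta$ runs over the homotopy classes of polygons with boundary on $L_0,\ldots,L_k$ in counterclockwise order, inputs in components $C_i\subset L_{i-1}\times_XL_i$ and output in a component $C_0\subset L_0\times_XL_k$. The Maslov index $\mu(\beta)$ is computed by inserting at each corner the short path of Section \ref{short}, from the preceding Lagrangian to the following one. Let $\overline{\mathcal{M}}_{k+1}(\beta)$ be the moduli space of stable $J$-holomorphic polygons in the class $\beta$.

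\begin{enumerate}
\item[(F1)] Modulo $\Lambda_+$, $m_0$ vanishes and $m_1$ is the de Rham differential up to sign. We denote its cohomology by $H(\LL_0,\LL_1)$. With the product induced by $m_2$, these spaces form the \textit{cohomology category}. The unit of an embedded object is the function $1$.
\item[(F2)] The map $m_{k,\beta}$ changes the total degree of forms by $(\dim C_0-m)+2-k-\mu(\beta)$. The local systems enter only through parallel transport along the boundary arcs. All other data, including signs, are real and independent of the local systems.
\item[(F3)] Apart from the de Rham differential, $m_{k,\beta}=0$ if $\overline{\mathcal{M}}_{k+1}(\beta)$ is empty.
\item[(F4)] Regular moduli spaces without nodal curves are counted in the usual way. We need two cases. If $\overline{\mathcal{M}}_3(\beta)$ is a single regular rigid triangle with transverse corners, possibly constant, then $m_{2,\beta}$ is composition by parallel transport along its sides, up to sign. If $L$ is embedded and $\overline{\mathcal{M}}_1(\beta)$ consists of regular smooth disks and is mapped diffeomorphically onto $L$ by evaluation, then $m_{0,\beta}=\pm\hol_{\partial\beta}(\ls)\cdot1$.
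\end{enumerate}
Properties (F3) and (F4) are needed only for classes of small area. They are therefore unaffected by the algebraic procedures which extend a structure defined modulo a power of $T$ to one over $\Lambda_0$.

A \textit{functor} is a filtered $A_\infty$ functor $(\Phi_k)_{k\geqslant0}$, where $\Phi_k$ is $\Lambda_0$-multilinear of parity $1-k$ and $\Phi_0\equiv0\bmod\Lambda_+$. The categories $\cA$ and $\cA_{(\zt)}$ have the same cohomology category. We call a twisted functor \textit{fully faithful}, or an \textit{equivalence}, if the induced functor on cohomology categories is so. About homotopic functors we use only that they induce isomorphic functors on cohomology categories. Replacing $\Psi_k$ by $\zt^{k-1}\Psi_k$ turns a functor $\Psi:\cB\to\mathcal{C}$ into a functor $\cB_{(\zt)}\to\mathcal{C}_{(\zt)}$. This is how twisted functors are composed, and twists multiply under composition.

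\begin{thebibliography}{99}
\bibitem{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, `Quantum cohomology and split generation in Lagrangian Floer theory', 2026, arXiv:2606.12257.

\bibitem{Au} D. Auroux, `Mirror symmetry and T-duality in the complement of an anticanonical divisor', \textit{J. G\"okova Geom. Topol.} \textbf{1} (2007), 51--91.

\bibitem{AS} D. Auroux and I. Smith, `Fukaya categories of surfaces, spherical objects, and mapping class groups', 2020, arXiv:2006.09689.

\bibitem{Ch} Yu. Chekanov, `Lagrangian intersections, symplectic energy, and areas of holomorphic curves', \textit{Duke Math. J.} \textbf{95} (1998), 213--226.

\bibitem{CO} C.-H. Cho and Y.-G. Oh, `Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds', \textit{Asian J. Math.} \textbf{10} (2006), 773--814.

\bibitem{CL} C. H. Chow and N. C. Leung, `Cyclic group actions on Fukaya categories and mirror symmetry', 2020, arXiv:2004.10366.

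\bibitem{EM} Y. Eliashberg and N. Mishachev, \textit{Introduction to the $h$-principle}, Grad. Stud. Math., 48 (American Mathematical Society, Providence, RI, 2002).

\bibitem{Fu} K. Fukaya, `Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor', \textit{SIGMA} \textbf{21} (2025), 031.

\bibitem{Hu} K. Hugtenburg, `The cyclic open-closed map, u-connections and R-matrices', 2022, arXiv:2205.13436.

\bibitem{Le} J. A. Lees, `On the classification of Lagrange immersions', \textit{Duke Math. J.} \textbf{43} (1976), 217--224.

\bibitem{Se1} P. Seidel, `Graded Lagrangian submanifolds', \textit{Bull. Soc. Math. France} \textbf{128} (2000), 103--149.

\bibitem{Se2} P. Seidel, \textit{Fukaya categories and Picard--Lefschetz theory} (European Mathematical Society, Z\"urich, 2008).

\bibitem{Sh1} N. Sheridan, `Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space', \textit{Invent. Math.} \textbf{199} (2015), 1--186.

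\bibitem{Sh2} N. Sheridan, `On the Fukaya category of a Fano hypersurface in projective space', \textit{Publ. Math. IH\'ES} \textbf{124} (2016), 165--317.

\bibitem{Si} J.-C. Sikorav, `Some properties of holomorphic curves in almost complex manifolds', in \textit{Holomorphic curves in symplectic geometry}, Progr. Math., 117 (Birkh\"auser, Basel, 1994), 165--189.
\end{thebibliography}
\end{document}
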